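\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of the volume gap theorem for metric solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~Wang and Y.~Zhang proved that an $\bF$-limit metric soliton whose asymptotic volume ratio (AVR) is close to $1$ is Gaussian. We give a short proof. One integration by parts bounds every moment of the potential function by its Gaussian value. Adding these bounds shows that the ball of radius $A\ge1$ about a center has volume at most $(1+C(n)A^{-2/3})e^W\omega_nA^n$, where $W$ is the soliton entropy. The gap theorem and its finite-radius version follow together. As applications, we remove the type-I scalar curvature hypothesis from (1) their $\ep$-regularity theorem and (2) their gap theorem for ancient Ricci flows.
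\end{abstract}

\section{Introduction}

Metric solitons are the self-similar limits in Bamler's compactness theory for noncollapsed Ricci flows \cite{Bam20b,Bam23}. An $n$-dimensional metric soliton is described by its \emph{model} $(X,d,\nu)$. This is a probability space obtained by completing a smooth \emph{regular part} $(\cR_X,\fg,f_0)$, on which
\[
d\nu=(4\pi)^{-\frac n2}e^{-f_0}d\fg,\qquad
\Ric+\nabla^2f_0=\tfrac12\fg,\qquad
R+|\nabla f_0|^2=f_0-W.
\]
The constant $W\le0$ is the \emph{soliton entropy}. The \emph{Gaussian soliton} is Euclidean space with $f_0=|x|^2/4$. Let $x_0$ be a center of the soliton (see \S\ref{sec:soliton}), let $\omega_n$ be the volume of the unit ball in $\bR^n$, and put
\[
\cA:=\limsup_{A\to\infty}\frac{|B(x_0,A)\cap\cR_X|}{\omega_nA^n}.
\]
This is the AVR. The upper limit is a limit by \cite{DWZ26}, but we shall not need that fact.

Yokota \cite{Yo12} showed that a smooth Ricci shrinker with entropy close to $0$ is Gaussian, and Chan--Ma--Zhang \cite{CMZ24} extended this to metric solitons. J.~Wang and Y.~Wang \cite{WW25} proved that $\cA\le e^W$ on smooth shrinkers, which turns the entropy gap into a volume gap. G.~Wang and Y.~Zhang then obtained the following two theorems in the singular setting.

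\begin{Theorem}[{\cite[Theorem 1.2]{WZ26}}]\label{thm:avr}
For each $n$ there is $\delta>0$ such that the Gaussian soliton is the only $n$-dimensional metric soliton with $\cA\ge1-\delta$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.3]{WZ26}}]\label{thm:ball}
For each $n$ there is $\delta>0$ such that an $n$-dimensional metric soliton with center $x_0$ is Gaussian as soon as
\[
|B(x_0,A)\cap\cR_X|\ge(1-\delta)\omega_nA^n\quad\text{for one radius }A\ge\delta^{-1}.
\]
\end{Theorem}

The proof in \cite{WZ26} follows \cite{WW25}. It shows that $(4\pi\tau)^{-n/2}\int e^{-(f_0-W)/\tau}d\fg$ decreases for $\tau>1$, and then identifies the limit with $\cA$. This uses the two-sided quadratic growth of $f_0$ \cite{FL25}, the existence of the AVR, the volume identities of Cao--Zhou \cite{CZ10} on a singular space, and the co-area formula together with real analyticity. Theorem \ref{thm:ball} needs a further argument, in which an $L^{2-\ep}$ curvature bound carries the volume hypothesis from radius $A$ out to infinity.

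We replace all of these steps by a direct estimate at each radius.

\begin{Theorem}\label{thm:volume}
For every $n$-dimensional metric soliton with center $x_0$ and entropy $W$,
\[
|B(x_0,A)\cap\cR_X|\le\bigl(1+C(n)A^{-2/3}\bigr)e^W\omega_nA^n\qquad\text{for all }A\ge1.
\]
In particular, $\cA\le e^W$.
\end{Theorem}

The proof has two steps. With $u=f_0-W$, an integration by parts gives
\[
\int u^{k+1}d\nu\le\Bigl(\frac n2+k\Bigr)\int u^k\,d\nu\qquad(k=0,1,2,\dots),
\]
with equality on the Gaussian soliton. These inequalities bound the integral of $e^{-u}\sum_{j\le k}u^j/j!$ against the \emph{unweighted} volume. That function is close to $1$ until $u$ comes near $k$, so its integral bounds the volume of a sublevel set of $u$.

Theorems \ref{thm:avr} and \ref{thm:ball} follow at once from Theorem \ref{thm:volume} and the entropy gap. As in \cite{WZ26}, we take for granted Bamler's theory and the cut-off functions around the singular set that it provides. The entropy gap is quoted in \cite{WZ26}. We include its short derivation from Bamler's $\ep$-regularity theorem in \S\ref{sec:entropygap}.

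\begin{Remark}
The reduction to the entropy gap is the idea of \cite{WW25,WZ26}. The two relations \eqref{eq:u} that drive our estimate are those from which Cheng--Zhou \cite{ChZ13}, following Ding--Xin \cite{DX13}, derived Euclidean volume growth on smooth manifolds with a non-sharp constant. Theorem \ref{thm:volume} sharpens the bound $C(n)e^WA^n$ of \cite[Corollary 1.2]{CMZ24}. Moment bounds for soliton potentials have been used for other purposes, for instance in \cite{CD26}. Approximating a step function by Poisson sums is the classical device behind real inversion of the Laplace transform \cite[Chapter XIII]{Fel71}.
\end{Remark}

The same estimate also shortens and strengthens the two applications in \cite{WZ26}. Throughout, Ricci flows are connected and complete, with bounded curvature on compact time intervals. We write $r_{\Rm}$ for the curvature radius and $\cN$ for the pointed Nash entropy.

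\begin{Theorem}\label{thm:reg}
For each $n$ there is $\delta>0$ with the following property. Let $(M^n,g_t)_{t\in I}$ be a Ricci flow, $x_0\in M$, and $[t_0-r^2,t_0]\subset I$. If
\[
|B_{g_{t_0}}(x_0,s)|_{g_{t_0}}\ge(1-\delta)\omega_ns^n\qquad\text{for all }s\in(0,r],
\]
then $r_{\Rm}(x_0,t_0)\ge\delta r$.
\end{Theorem}

\begin{Theorem}\label{thm:ancient}
Let $(M^n,g_t)_{t\le0}$ be an ancient Ricci flow and $y_0\in M$. Then
\begin{equation}\label{eq:ancient}
\limsup_{r\to\infty}\frac{|B_{g_0}(y_0,r)|_{g_0}}{\omega_nr^n}\le\lim_{\tau\to\infty}e^{\cN_{y_0,0}(\tau)}.
\end{equation}
There is $\delta=\delta(n)>0$ such that, if the left side is at least $1-\delta$, the flow is the static flow on $\bR^n$.
\end{Theorem}

\begin{Remark}
Theorems 1.4 and 1.6 of \cite{WZ26} reach these regularity and rigidity conclusions under the additional hypothesis $R\le R_0/(t_0-t)$, which serves there to control distances between time slices. We transport volume with the heat kernel instead, so no upper bound on $R$ is needed. These applications occupy \S\ref{sec:app} and play no part in the proofs of Theorems \ref{thm:avr}--\ref{thm:volume}.
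\end{Remark}

\section{Preliminaries}

\subsection{Nash entropy and curvature radius}

On a Ricci flow $(M^n,g_t)_{t\in I}$, write the conjugate heat kernel measure based at $(x,t)$ as $d\nu_{x,t;t-\tau}=(4\pi\tau)^{-n/2}e^{-f}dg_{t-\tau}$. The pointed Nash entropy $\cN_{x,t}(\tau)=\int f\,d\nu_{x,t;t-\tau}-\frac n2$ is nonpositive and nonincreasing in $\tau$. The curvature radius $r_{\Rm}(x,t)$ is the supremum of those $r$ for which $|\Rm|\le r^{-2}$ on $B_{g_t}(x,r)\times([t-r^2,t+r^2]\cap I)$. Bamler's results below were first stated for closed manifolds; see the appendix of \cite{Bam21} for our class of flows.

\begin{Theorem}[{\cite[Theorems 10.2 and 6.1, Proposition 9.5]{Bam20a}}]\label{thm:bam}
There is $\ep_n\in(0,1)$ such that the following hold whenever $[t-r^2,t]\subset I$.
\begin{enumerate}[(a)]
\item If $\cN_{x,t}(r^2)\ge-\ep_n$, then $r_{\Rm}(x,t)\ge\ep_nr$.
\item If $r_{\Rm}(x,t)\ge r$, then
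\[
|B_{g_t}(x,r)|_{g_t}\ge c(n)e^{\cN_{x,t}(r^2)}r^n,\qquad
d_{W_1}^{g_{t-r^2}}(\delta_x,\nu_{x,t;t-r^2})\le C(n)r.
\]
\end{enumerate}
\end{Theorem}

\subsection{Metric solitons and their approximating flows}\label{sec:soliton}

Let $(M^i,g^i_t)_{t\in(-T_i,0]}$ be $n$-dimensional Ricci flows with $T_i\to T\in(0,\infty]$, and let $x_i\in M^i$ satisfy
\begin{equation}\label{eq:const}
\cN_{x_i,0}(\tau)\longrightarrow W\in(-\infty,0]\qquad\text{for every }\tau\in(0,T).
\end{equation}
Put $\nu^i_t=\nu_{x_i,0;t}$. By \cite{Bam23}, a subsequence of the pairs $((M^i,g_t^i),\nu^i_t)$ $\bF$-converges to a metric flow pair $(\cX,\nu_t)$. As in \cite{WZ26}, a \emph{metric soliton with entropy $W$} means such a limit. After a parabolic rescaling we may assume $T>3$. We denote the regular part of $\cX$ by $\cR$.

\begin{Theorem}[{\cite[Theorems 2.18 and 15.69]{Bam20b}; see also \cite[\S\S2--3]{CMZ24}}]\label{thm:structure}
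There are a Riemannian manifold $(\cR_X,\fg)$ with metric completion $(X,d)$, a function $f_0\in C^\infty(\cR_X)$, and a probability measure $\nu=(4\pi)^{-n/2}e^{-f_0}d\fg$ concentrated on $\cR_X$, such that:
\begin{enumerate}[(a)]
\item $\cX_{<0}=X\times(-T,0)$ and $\cR=\cR_X\times(-T,0)$, and the slice at time $t$ is $(X,\sqrt{|t|}\,d,\nu)$, with Riemannian metric $|t|\fg$ on its regular part;
\item on $\cR_X$ we have $\Ric+\nabla^2f_0=\frac12\fg$, \ $R+|\nabla f_0|^2=f_0-W$, \ and $R\ge0$.
\end{enumerate}
\end{Theorem}

A \emph{center} is a point $x_0\in\cR_X$ with
\begin{equation}\label{eq:center}
\int d^2(x_0,\cdot)\,d\nu\le H_n:=\tfrac{(n-1)\pi^2}{2}+4.
\end{equation}
Centers exist because $\iint d^2\,d\nu\,d\nu\le H_n$. From now on we write
\[
m=\frac n2,\qquad u=f_0-W,\qquad \rho=2\sqrt u.
\]
Thus $d\nu=(4\pi)^{-m}e^{-W}e^{-u}d\fg$. Tracing the soliton equation in Theorem \ref{thm:structure}(b) and using the other two relations there, we get
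\begin{equation}\label{eq:u}
|\nabla u|^2\le u,\qquad \Delta u-|\nabla u|^2=m-u.
\end{equation}
Since $d$ is the length metric on $\cR_X$, the first relation shows that $\rho$ is $1$-Lipschitz. In particular, $u$ is bounded on bounded sets.

The codimension-four bound on the singular set enters through the following cut-off functions.

\begin{Proposition}[{\cite[Lemma 15.27]{Bam20b}, \cite[Proposition 1.6]{CMZ24}}]\label{prop:cutoff}
Let $B\subset X$ be a ball. For all small $r>0$ there is a smooth function $\eta_r:\cR_X\to[0,1]$ such that $B\cap\{\eta_r>0\}$ is relatively compact in $\cR_X$, and
\[
|\nabla\eta_r|\le Cr^{-1},\qquad |B\cap\cR_X\cap\{\eta_r<1\}|\le Cr^3,
\]
with $C$ independent of $r$.
\end{Proposition}

We also recall two properties of the convergence.

\begin{Theorem}[{\cite[\S6 and \S9.4]{Bam23}, \cite[Theorem 2.5]{Bam20b}}]\label{thm:conv}
After passing to a subsequence, the following hold.
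\begin{enumerate}[(a)]
\item For almost every $t$, the slices $(M^i,g^i_t)$ and $\cX_t$ embed isometrically in one metric space, in which $\nu^i_t\to\nu_t$ in $d_{W_1}$. Every $z\in\cX_t$ is then a limit of points $y_i\in M^i$. If, for some fixed $r>0$, we have $r_{\Rm}(y_i,t)\ge r$ and $\liminf_i|B_{g^i_t}(y_i,r)|_{g^i_t}>0$, then $z\in\cR$ and $|\Rm|(z)=\lim_i|\Rm|(y_i,t)$.
\item The convergence is smooth on $\cR$. In particular, for every compact $K\subset\cR_X$ there are compact sets $K_i\subset M^i$ with $|K_i|_{g^i_{-1}}\to|K|$ and $\nu^i_{-1}(K_i)\to\nu(K)$.
\end{enumerate}
\end{Theorem}

\subsection{The entropy gap}\label{sec:entropygap}

The next statement is \cite[Proposition 6.1]{CMZ24}. We recall why it follows from Theorem \ref{thm:bam}.

\begin{Proposition}\label{prop:gap}
A metric soliton with $W>-\ep_n$ is Gaussian.
\end{Proposition}

\begin{proof}
For large $i$ we have $\cN_{x_i,0}(1)>-\ep_n$. By Theorem \ref{thm:bam}, $|\Rm|\le\ep_n^{-2}$ on $B_{g^i_0}(x_i,\ep_n)\times[-\ep_n^2,0]$, and $|B_{g^i_0}(x_i,\ep_n/10)|_{g_0^i}\ge c(n)$.

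Fix $x\in X$. Take a time $t\in(-\ep_n^2,0)$ as in Theorem \ref{thm:conv}(a), and points $y_i\in M^i$ converging to $(x,t)$. By Theorem \ref{thm:bam}(b),
\[
\limsup_{i\to\infty}d_{g^i_t}(x_i,y_i)
\le\limsup_{i\to\infty}\Bigl(d_{W_1}(\delta_{x_i},\nu^i_t)+d_{W_1}(\nu^i_t,\delta_{y_i})\Bigr)
\le\sqrt{|t|}\Bigl(C(n)+\int d(x,\cdot)\,d\nu\Bigr).
\]
The metrics $g^i_t$ are uniformly equivalent on the region of bounded curvature. So, if $|t|$ is small in terms of $x$, then $y_i\in B_{g^i_0}(x_i,\ep_n/10)$ for large $i$. The curvature bound and volume comparison now verify the hypotheses of Theorem \ref{thm:conv}(a). Hence $(x,t)\in\cR$ and $|\Rm|(x,t)\le\ep_n^{-2}$. By self-similarity, $x\in\cR_X$ and $|\Rm_\fg|(x)\le\ep_n^{-2}|t|$.

Letting $t\to0$, we see that $X=\cR_X$ is a complete flat manifold, with $\nabla^2u=\frac12\fg$ and $|\nabla u|^2=u$. On the universal cover $\bR^n$ this forces $u=|x-p|^2/4$ for some $p$. Every deck transformation fixes $p$, so $X=\bR^n$. Finally, $\nu(X)=1$ gives $W=0$.
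\end{proof}

\section{The volume gap for metric solitons}

In this section we prove Theorems \ref{thm:avr}--\ref{thm:volume}. Fix a metric soliton with center $x_0$. All integrals are taken over $\cR_X$.

\subsection{Moments of the potential function}

\begin{Lemma}\label{lem:moments}
The moments $I_k=\int u^k\,d\nu$, $k=0,1,2,\dots$, are finite and satisfy $I_{k+1}\le(m+k)I_k$. Consequently
\begin{equation}\label{eq:moments}
\frac{I_k}{k!}\le\frac{m(m+1)\cdots(m+k-1)}{k!}=\binom{m+k-1}{k}.
\end{equation}
\end{Lemma}

\begin{proof}
We have $I_0=1$. Suppose that $I_k<\infty$, and let $\phi:\cR_X\to[0,1]$ be Lipschitz with compact support. By \eqref{eq:u}, $\operatorname{div}(e^{-u}\nabla u)=(m-u)e^{-u}$ and $|\nabla u|^2\le u$. Integration by parts therefore gives
\[
\int\phi^2u^k(u-m)\,d\nu=\int\langle\nabla(\phi^2u^k),\nabla u\rangle\,d\nu
\le kI_k+2\int\phi|\nabla\phi|\,u^{k+\frac12}\,d\nu.
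\]
For $\ep\in(0,1)$ we have $2\phi|\nabla\phi|\sqrt u\le\ep\phi^2u+\ep^{-1}|\nabla\phi|^2$, and so
\begin{equation}\label{eq:cacc}
(1-\ep)\int\phi^2u^{k+1}d\nu\le(m+k)I_k+\ep^{-1}\int|\nabla\phi|^2u^k\,d\nu.
\end{equation}

Take $\phi=\chi_L\eta_r$, where $\chi_L=\min\{1,(2-d(x_0,\cdot)/L)_+\}$ and $\eta_r$ is given by Proposition \ref{prop:cutoff} for $B=B(x_0,3L)$. On $B$, both $u$ and the density of $\nu$ are bounded. Moreover, $\int_B|\nabla\eta_r|^2d\fg=O(r)$ and $|B\cap\{\eta_r<1\}|\to0$ as $r\to0$. Since $|\nabla\chi_L|\le1/L$, letting $r\to0$ in \eqref{eq:cacc} yields
\[
(1-\ep)\int\chi_L^2u^{k+1}d\nu\le\Bigl(m+k+\frac{2}{\ep L^2}\Bigr)I_k.
\]
Now let $L\to\infty$, and then $\ep\to0$.
\end{proof}

\subsection{From moments to volume}

\begin{Proposition}\label{prop:sublevel}
For $s\ge4$, the volume $V(s)$ of $\{\rho\le s\}\subset\cR_X$ satisfies
\[
V(s)\le\bigl(1+C(n)s^{-2/3}\bigr)e^W\omega_ns^n.
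\]
\end{Proposition}

\begin{proof}
Put $a=s^2/4\ge4$, so that $\{\rho\le s\}=\{u\le a\}$. For an integer $k\ge0$, let
\[
p_k(y)=e^{-y}\sum_{j=0}^k\frac{y^j}{j!}.
\]
This function is positive and decreasing on $[0,\infty)$, because $p_k'(y)=-e^{-y}y^k/k!$. By \eqref{eq:moments} and the identity $\sum_{j=0}^k\binom{m+j-1}{j}=\binom{m+k}{k}$,
\begin{equation}\label{eq:key}
p_k(a)V(s)\le\int p_k(u)\,d\fg=(4\pi)^me^W\sum_{j=0}^k\frac{I_j}{j!}\le(4\pi)^me^W\binom{m+k}{k}.
\end{equation}

Choose $k=\lceil a+a^{2/3}\rceil$. The Poisson distribution with parameter $a$ has mean and variance $a$, so Chebyshev's inequality gives
\[
1-p_k(a)\le\frac{a}{(k-a)^2}\le a^{-1/3}.
\]
Also $\omega_n=\pi^m/\Gamma(m+1)$, and $\Gamma(m+k+1)/k!\le(1+C(n)/k)k^m$ by Stirling's formula. Hence
\[
(4\pi)^m\binom{m+k}{k}=4^m\omega_n\frac{\Gamma(m+k+1)}{k!}\le\bigl(1+C(n)a^{-1/3}\bigr)\omega_n(4a)^m.
\]
Since $(4a)^m=s^n$, substituting these two bounds in \eqref{eq:key} proves the proposition.
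\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Integrate the inequality $\rho(x_0)\le\rho+d(x_0,\cdot)$ against $\nu$. By Cauchy--Schwarz, $I_1\le m$, and \eqref{eq:center},
\[
\rho(x_0)\le c_n:=\sqrt{2n}+\sqrt{H_n}.
\]
Thus $B(x_0,A)\cap\cR_X\subset\{\rho\le A+c_n\}$. Apply Proposition \ref{prop:sublevel} with $s=A+c_n\ge4$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:avr} and \ref{thm:ball}]
With $C(n)$ as in Theorem \ref{thm:volume}, choose $\delta\in(0,1)$ so small that
\[
\frac{1-\delta}{1+C(n)\delta^{2/3}}>e^{-\ep_n}.
\]
Under the hypothesis of either theorem, Theorem \ref{thm:volume} shows that $e^W$ is at least the left side. Hence $W>-\ep_n$, and the soliton is Gaussian by Proposition \ref{prop:gap}.
\end{proof}

\section{Consequences for smooth Ricci flows}\label{sec:app}

We need two more known facts. First, if a flow is defined on $[t-2r^2,t]$, then \cite[Theorem 8.1]{Bam20a} gives
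\begin{equation}\label{eq:noninflate}
|B_{g_t}(x,r)|_{g_t}\le C(n)e^{\cN_{x,t}(r^2)}r^n.
\end{equation}
Second, if $0<h\le1$ solves $\partial_th=\Delta_{g_t}h$ on $M\times(-1,0]$, then Q.~S.~Zhang's gradient estimate (\cite[Theorem 3.3]{Zha06}; see also \cite[\S3]{Hua18}) gives $|\nabla h|\le h\sqrt{-\log h}$ at time $0$. Equivalently,
\begin{equation}\label{eq:zhang}
2\sqrt{-\log h(\cdot,0)}\ \text{ is $1$-Lipschitz with respect to }g_0.
\end{equation}

\subsection{Volume estimate at the final time}

The following proposition is a sharp form of \eqref{eq:noninflate} at scales where the entropy is almost constant. Like the non-inflating estimates of \cite{Zha12,Bam20a}, it bounds volume by the total mass of a solution of the heat equation.

\begin{Proposition}\label{prop:final}
Suppose that \eqref{eq:const} holds with $T=\infty$. Then, for all $A\ge\underline A(n)$,
\[
\limsup_{i\to\infty}|B_{g^i_0}(x_i,A)|_{g^i_0}\le\bigl(1+C(n)A^{-1/2}\bigr)e^W\omega_nA^n.
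\]
\end{Proposition}

\begin{proof}
Pass to a subsequence that realizes the upper limit and converges to a metric soliton. Put $s=A+\sqrt A+1$ and $a=s^2/4$. Summing \eqref{eq:moments} gives $\int e^{\theta u}d\nu\le(1-\theta)^{-m}$ for $0\le\theta<1$. Taking $\theta=1-1/a$, we find that for $A\ge\underline A(n)$,
\[
\nu(\{\rho>s\})\le a^me^{1-a}<e^{-(s-1)^2/4}.
\]
So there is a compact set $K\subset\{\rho\le s\}$ with $\nu(K)>1-e^{-(s-1)^2/4}$. Let $K_i\subset M^i$ be as in Theorem \ref{thm:conv}(b), and let
\[
v_i(y,t)=\nu_{y,t;-1}(K_i)
\]
be the solution of the heat equation that starts from the indicator function of $K_i$ at time $-1$.

For large $i$ we have $1-v_i(x_i,0)\le e^{-(s-1)^2/4}$. The function $1-v_i$ is either identically zero or positive. In the latter case we apply \eqref{eq:zhang} to it. In both cases,
\[
1-v_i(\cdot,0)\le e^{-(s-1-A)^2/4}=e^{-A/4}\qquad\text{on }B_{g^i_0}(x_i,A).
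\]
On the other hand, $\frac{d}{dt}\int v_i\,dg^i_t=-\int Rv_i\,dg^i_t$, and the maximum principle gives $R\ge-\frac{n}{2(T_i-1)}$ on $M^i\times[-1,0]$. Therefore
\[
(1-e^{-A/4})\,|B_{g^i_0}(x_i,A)|_{g^i_0}\le\int_{M^i}v_i(\cdot,0)\,dg^i_0\le e^{\frac{n}{2(T_i-1)}}|K_i|_{g^i_{-1}}.
\]
The right side tends to $|K|\le V(s)$, and Proposition \ref{prop:sublevel} completes the proof.
\end{proof}

\subsection{An $\ep$-regularity theorem without a scalar curvature bound}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
As in \cite{WZ26}, we argue by contradiction at a scale where the entropy is almost constant. Suppose that for each $k\ge2$ the statement fails with $\delta_k=k^{-2k-1}$, at a point $(x_k,0)$ of a flow normalized so that $r=1$. By \eqref{eq:noninflate} and the volume hypothesis at radius $1/2$, we have $\cN_{x_k,0}(1/4)\ge-Y$ for some $Y=Y(n)$.

The intervals $[k^{-4j-2},k^{-4j+2}]$, $1\le j\le k$, lie in $(0,1/4]$ and have disjoint interiors. On one of them, the monotone function $\cN_{x_k,0}$ varies by at most $Y/k$. For that $j$, rescale the flow parabolically so that the length $r_k=k^{-2j}$ becomes $1$. The rescaled flows are defined on $[-k^4,0]$ and satisfy
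\[
r_{\Rm}(x_k,0)<\delta_k/r_k\le1/k.
\]
Their entropies vary by at most $Y/k$ on $[k^{-2},k^2]$, so a subsequence satisfies \eqref{eq:const} with $T=\infty$ and some $W\in[-Y,0]$.

For each fixed $A$, the volume hypothesis and Proposition \ref{prop:final} give $1\le(1+C(n)A^{-1/2})e^W$, provided $A\ge\underline A(n)$. Hence $W=0$. Theorem \ref{thm:bam}(a) now gives $r_{\Rm}(x_k,0)\ge\ep_n$ for large $k$, a contradiction.
\end{proof}

\subsection{The AVR of an ancient flow}

\begin{proof}[Proof of Theorem \ref{thm:ancient}]
Let $\alpha$ be the left side of \eqref{eq:ancient}, and let $W=\lim_{\tau\to\infty}\cN_{y_0,0}(\tau)$. If $W=-\infty$, then $\alpha=0$ by \eqref{eq:noninflate}. Otherwise, choose radii $r_i\to\infty$ that realize $\alpha$, fix $A\ge\underline A(n)$, and rescale the flow so that the length $r_i$ becomes $A$. The rescaled flows satisfy \eqref{eq:const} with $T=\infty$, so Proposition \ref{prop:final} gives $\alpha\le(1+C(n)A^{-1/2})e^W$. Letting $A\to\infty$ proves \eqref{eq:ancient}.

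Now take $\delta=1-e^{-\ep_n}$. If $\alpha\ge1-\delta$, then $\cN_{y_0,0}(\tau)\ge W\ge-\ep_n$ for all $\tau$. By Theorem \ref{thm:bam}(a), $r_{\Rm}(y_0,0)=\infty$, so the flow is flat and static. A complete flat manifold other than $\bR^n$ has zero AVR, and hence $M=\bR^n$.
\end{proof}

\end{document}
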